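\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pa}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.}\ }{\par\medskip}
\newcommand{\assumption}[1]{\begin{center}\fbox{\parbox{0.9\textwidth}{#1}}\end{center}}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbf B}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}\newcommand{\bY}{\mathbf Y}
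\newcommand{\cO}{\mathcal O}\newcommand{\sE}{\mathscr E}\newcommand{\sG}{\mathscr G}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}\newcommand{\fX}{\mathfrak X}
\newcommand{\E}{\mathsf E}\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Ind}{Ind}

\title{Values of Character Sheaves at Arbitrary Elements\\ and the Unipotent Class $\E_7(a_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bG$ be a connected reductive group over $\overline{\mathbb F}_p$ with a Frobenius endomorphism $F$ relative to $\mathbb F_q$. We give a formula for the characteristic function of an $F$-stable character sheaf at any element of $\bG^F$, with no hypothesis on $\bG$, $p$ or $q$. It has two ingredients that were not known in general. One is a linear character introduced by Bonnaf\'e, for which we prove a uniform formula. The other is the family of functions $Y_\iota$ in Lusztig's algorithm, which L\"ubeck and Shoji determined outside one class in type $\E_7$. We compute the missing functions. For odd $q$, the class $\E_7(a_4)$ of the simply connected group contains a split element if and only if $q\equiv1\pmod 4$. Thus the conjecture of L\"ubeck and Shoji that split elements always exist is false.
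\end{abstract}

\section{Introduction}

\begin{pa}
Let $\bG$ be a connected reductive group over $\mathbb K=\overline{\mathbb F}_p$, let $F$ be the Frobenius endomorphism of an $\mathbb F_q$-structure on $\bG$, and put $G=\bG^F$. A character sheaf $A$ on $\bG$, together with an isomorphism $\phi_A:F^*A\to A$, defines a class function $\chi_{A,\phi_A}$ of $G$. These functions give a basis of the space of class functions \cite{CS}. Their evaluation is one of the main steps in Lusztig's strategy for finding the character table of $G$. The following problem is posed in \cite{Tay}.
\end{pa}

\begin{prob}\label{prob}
Determine $\chi_{A,\phi_A}(g)$ explicitly for all $g\in G$.
\end{prob}

\begin{pa}
For unipotent $g$, Taylor \cite{Tay} expresses $\chi_{A,\phi_A}(g)$ through functions $Y_\iota$, each supported on one unipotent class. He computes these when $Z(\bG)$ is connected, $\bG/Z(\bG)$ is simple and $p$ is good. We impose none of these conditions, and we allow $g$ to be arbitrary.

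Let $g=su$ be the Jordan decomposition and put $\bH=C^\circ_\bG(s)$. Let $\mathcal N_\bH$ be the set of pairs formed by a unipotent class of $\bH$ and an irreducible equivariant local system on it. The generalised Springer correspondence attaches to $\iota\in\mathcal N_\bH$ a Levi subgroup $\bM$ of $\bH$, a cuspidal pair $\nu=(\cO_0,\sE_0)$ of $\bM$, and a simple module $E_\iota$ for $W=N_\bH(\bM)/\bM$. If $\iota$ is $F$-stable then $E_\iota$ carries an operator $\sigma_\iota$ coming from its preferred extension. The sheaf $A$ is parametrised by a representation of a finite group (see \ref{pa:finite}). By restricting that representation we obtain a $W$-module $\mathcal V_\nu$ with a Frobenius operator $\Phi$. The following is stated precisely in Theorem~\ref{thm:formula}.
\end{pa}

\begin{mainthm}\label{A}
For every $F$-stable character sheaf $A$ and every $su\in G$,
\begin{gather*}
\chi_{A,\phi_A}(su)=\sum_{\iota,\iota'\in\mathcal N_\bH^F}m(\iota)(-1)^{a_\iota}q^{b_\iota/2}P_{\iota',\iota}Y_{\iota'}(u),\\
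m(\iota)=\frac1{|W|}\sum_{w\in W}\gamma(w)\Tr(\sigma_\iota w,E_\iota)\Tr(\Phi w,\mathcal V_\nu).
\end{gather*}
\end{mainthm}

\begin{pa}
The integers $a_\iota,b_\iota$ are given by dimensions, and the matrix $(P_{\iota',\iota})$ is computed by Lusztig's algorithm. This leaves $\gamma$ and the $Y_{\iota'}$. The first is the linear character of $W$ defined by Bonnaf\'e \cite{Bon1}. It was computed by Waldspurger \cite{Wal1} for symplectic and special orthogonal groups, and by Bonnaf\'e \cite{Bon2} when $\cO_0$ is regular and $p$ is good. We find it in all cases (Theorem~\ref{thm:gamma}).
\end{pa}

\begin{mainthm}\label{B}
Let $r\in W$ be a simple reflection, let $\bM_r\supset\bM$ be the corresponding Levi subgroup, and let $u_0\in\cO_0$. In every characteristic,
\[
\gamma(r)=(-1)^{d_r-1},\qquad\text{where}\quad 2d_r=\dim C_{\bM_r}(u_0)-\dim C_\bM(u_0).
\]
\end{mainthm}

\begin{pa}
Much has been learned about the $Y_\iota$ since \cite{Tay}. Shoji \cite{Sho} completed the classical groups, and Geck \cite{Ge20} and L\"ubeck \cite{Lub} computed the ordinary Green functions in bad characteristic. L\"ubeck and Shoji \cite{LS} then defined \emph{split} unipotent elements for all reductive groups. A split element determines every $Y_\iota$ on its class. In type $\E_7$, when $F$ acts trivially on $A_\bG(u)$, the element $u$ is split if $Y_\iota(u)=\rk\sE_\iota$ for all $\iota$ on its class.

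They conjectured that every $F$-stable class contains a split element \cite[Conjecture 1.10]{LS}. They proved this with the possible exception of one class in type $\E_7$. We settle that case, and the answer is not the conjectured one. Let $\lambda$ be the quadratic character of $\mathbb F_q^\times$.
\end{pa}

\begin{mainthm}\label{C}
Let $\bG$ be simply connected of type $\E_7$ and let $q$ be odd. The rational points of the class $\E_7(a_4)$ are represented by the explicit elements $u(a,b)$ of \eqref{eq:uab}, where $a,b\in\mathbb F_q^\times$ are taken modulo squares. The four functions $Y_\iota$ on this class take the values
\[
1,\qquad\lambda(-ab),\qquad\lambda(b),\qquad\lambda(a)
\]
at $u(a,b)$. The class contains a split element if and only if $q\equiv1\pmod4$.
\end{mainthm}

\begin{pa}
This is proved in Theorem~\ref{thm:E7}, by hand and including $p=3$. The behaviour resembles that of the class $\E_8(b_6)$ for $q\equiv-1\pmod3$, found by Beynon and Spaltenstein \cite{BS} and allowed for in the definition of \cite{LS}. The new exception is invisible in the adjoint group of type $\E_7$. It does enter Problem~\ref{prob} for groups with connected centre, through centralisers such as $\E_7\mathsf A_1\subset\E_8$.

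Together with \cite{LS}, Theorems~\ref{B} and~\ref{C} determine every term in Theorem~\ref{A}. This answers Problem~\ref{prob} in the same sense as \cite{Tay} does for unipotent elements, that is, relative to split representatives. We give coordinates for representatives only in the class $\E_7(a_4)$. We do not consider the scalars relating $\chi_{A,\phi_A}$ to almost characters.
\end{pa}

\begin{rem}
The case $s=1$ of Theorem~\ref{A} is due to Taylor \cite{Tay} and to Digne--Lehrer--Michel \cite{DLM}, following Lusztig \cite{Lu86}. For general $s$ we start from Lusztig's character formula. The same starting point is used by Waldspurger \cite{Wal2} for symplectic and orthogonal groups, and by Achar and Aubert \cite{AA}, whose result is the closest to ours. They assume that a certain $2$-cocycle is trivial and that a stabiliser in the relative Weyl group has a particular form, and they leave the Frobenius structures implicit. We need neither assumption, and Theorem~\ref{B} lets us make those structures explicit. The decomposition used for Theorem~\ref{C} is the one introduced for Springer fibres by De Concini, Lusztig and Procesi \cite{DLP}.
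\end{rem}

\section{Conventions}

\begin{pa}
Sheaves have coefficients in $\Ql$, where $\ell\ne p$. A \emph{Weil structure} on a complex $K$ is an isomorphism $\varphi:F^*K\to K$. It maps the stalk at $F(x)$ to the stalk at $x$. We call the induced operator on a rational stalk, or on cohomology, the \emph{Frobenius}. We put $\chi_{K,\varphi}(x)=\sum_i(-1)^i\Tr(\varphi,\mathscr H^i_xK)$, and omit $\varphi$ when it is clear.

A Levi subgroup is a Levi complement of a parabolic subgroup $\bP$, whose unipotent radical is written $\bU_\bP$. We put $A_\bG(u)=C_\bG(u)/C^\circ_\bG(u)$. By Lusztig's cleanness theorem \cite{Lu12}, the results we quote from \cite{CS,Lu90} hold in every characteristic; see also \cite[3.4]{Ge26}.
\end{pa}

\section{Character Sheaves and Local Systems on Strata}

\begin{pa}
Let $\bL$ be a Levi subgroup of $\bG$, and let $\Sigma\subset\bL$ be the inverse image of an isolated class of $\bL/Z^\circ(\bL)$. Let $\Sigma_\reg$ consist of the elements of $\Sigma$ whose semisimple part has connected centraliser contained in $\bL$. Let $\bY$ be the union of the conjugates of $\Sigma_\reg$. The projection
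\[
\pi:\{(g,x\bL)\in\bG\times\bG/\bL\mid x^{-1}gx\in\Sigma_\reg\}\longrightarrow\bY
\]
is a Galois covering with group $\mathcal W=N_\bG(\bL,\Sigma)/\bL$ \cite[3.2]{Lu84}. We have $\dim\bY\equiv\dim Z^\circ(\bL)\pmod2$.

We call a local system $\sE$ on $\Sigma$ \emph{cuspidal} if it is a direct sum of irreducible local systems that are cuspidal in the sense of \cite[2.4]{Lu84}. It defines a local system $\tilde\sE$ on the source of $\pi$, and we put
\[
K(\bL,\Sigma,\sE)=\IC(\overline\bY,\pi_*\tilde\sE)[\dim\bY].
\]
This is the complex induced from $(\Sigma,\sE)$ through any parabolic subgroup with Levi complement $\bL$ \cite[4.5]{Lu84}. Every character sheaf is a summand of such a complex \cite[3.12, 4.4]{CS}.
\end{pa}

\begin{pa}\label{pa:B}
Restriction identifies $\bG$-equivariant local systems on $\bY$ with $N_\bG(\bL,\Sigma)$-equivariant local systems on $\Sigma_\reg$. So an $N_\bG(\bL,\Sigma)$-equivariant cuspidal local system $\sG$ on $\Sigma$ determines a local system $\mathscr F$ on $\bY$ and a perverse sheaf
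\[
B(\sG)=\IC(\overline\bY,\mathscr F)[\dim\bY].
\]
The functor $B$ is fully faithful, because $\Sigma$ is smooth and irreducible. Over $\Sigma_\reg$ the covering $\pi$ has the sections $g\mapsto(g,\dot w\bL)$, whence
\begin{equation}\label{eq:KB}
K(\bL,\Sigma,\sE)=B\Bigl(\bigoplus_{w\in\mathcal W}(\ad\dot w^{-1})^*\sE\Bigr).
\end{equation}
Thus every character sheaf $A$ has the form $B(\sG)$ with $\sG$ irreducible as an equivariant local system.

Let $\fX$ be the $\bG$-orbit of $(\bL,\Sigma)$. It is determined by the support, and for a character sheaf $A$ we write it $\fX_A$. For each member $(\bL,\Sigma)$ of $\fX$, let $\sG_\Sigma$ be the local system on $\Sigma$ that extends $\mathscr F|_{\Sigma_\reg}$. A Weil structure on $B(\sG)$ induces one on $\sG_\Sigma$ whenever $(\bL,\Sigma)$ is $F$-stable.
\end{pa}

\begin{pa}\label{pa:finite}
These data belong to finite group theory. The group $Z^\circ(\bL)\rtimes N_\bG(\bL,\Sigma)$ acts transitively on $\Sigma$ by $(z,x)\cdot g=z^nxgx^{-1}$, and $\sG$ is equivariant for a suitable $n$ prime to $p$. So $A$ corresponds to an irreducible representation of the component group $\Gamma$ of a point stabiliser. If the point is rational, then $\phi_A$ amounts to an extension of this representation to the coset $\Gamma.F$. By Lang's theorem, the Frobenius on any other rational stalk is the action of an element of that coset.
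\end{pa}

The next lemma is a form of \cite[10.4--10.6]{CS} that involves no choice of intertwining operators.

\begin{lem}\label{lem:average}
If $\phi$ is a Weil structure on $B=B(\sG)$, then
\[
\chi_{B,\phi}=\sum_{(\bL,\Sigma)\in\fX^F}\frac{|\bL^F|}{|G|}\,\chi_{K(\bL,\Sigma,\sG_\Sigma)}.
\]
\end{lem}

\begin{proof}
Fix $(\bL,\Sigma)\in\fX^F$. The complex $K=K(\bL,\Sigma,\sG_\Sigma)$ is the intersection complex of $\pi_*\pi^*\mathscr F$. The deck transformations act on it with invariants $B$. Hence $\chi_{B,\phi}=|\mathcal W|^{-1}\sum_w\chi_{K,w\phi}$.

Choose $x_w$ with $x_w^{-1}F(x_w)=\dot w$ and put $(\bL_w,\Sigma_w)={}^{x_w}(\bL,\Sigma)\in\fX^F$. The map $(g,x\bL_w)\mapsto(g,xx_w\bL)$ is an isomorphism of coverings of $\bY$. It carries $F$ to the composite of $F$ with the deck transformation $x\bL\mapsto x\dot w^{-1}\bL$. So the functions $\chi_{K,w\phi}$ are the functions $\chi_{K(\bL_w,\Sigma_w,\sG_{\Sigma_w})}$.

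By Lang's theorem, the $G$-orbit of $(\bL',\Sigma')\in\fX^F$ arises from $|\mathcal W||\bL'^F|/|N_\bG(\bL',\Sigma')^F|$ elements $w$. That orbit has $|G|/|N_\bG(\bL',\Sigma')^F|$ members, and the formula follows.
\end{proof}

\begin{pa}\label{pa:charformula}
We recall Lusztig's character formula \cite[7.11, 8.5]{CS}. Let $s\in G$ be semisimple, let $\bH=C_\bG^\circ(s)$, and let $u\in\bH^F$ be unipotent. Let $(\bL,\Sigma,\sE)$ be cuspidal and $F$-stable, with a Weil structure. Write $\Sigma_{\mathrm{ss}}$ for the set of semisimple parts of elements of $\Sigma$.

Suppose $x\in G$ and $x^{-1}sx\in\Sigma_{\mathrm{ss}}$. Then $\bM_x={}^x\bL\cap\bH$ is a Levi subgroup of $\bH$ with $Z^\circ(\bM_x)=Z^\circ({}^x\bL)$. The unipotent $v\in\bH$ with $sv\in{}^x\Sigma$ form one class $\cO_x$ of $\bM_x$. The inverse image $\sE_x$ of $\sE$ under $v\mapsto x^{-1}svx$ is cuspidal. The formula is
\begin{equation}\label{eq:char}
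\chi_{K(\bL,\Sigma,\sE)}(su)=\sum_{\substack{x\in G\\ x^{-1}sx\in\Sigma_{\mathrm{ss}}}}\frac{|\bM_x^F|}{|\bH^F||\bL^F|}\,\chi_{K(\bM_x,\,\cO_xZ^\circ(\bM_x),\,\sE_x\boxtimes\Ql)}(u),
\end{equation}
where the complexes on the right are formed in $\bH$. Both sides are additive in $\sE$, so irreducibility of $\sE$ is not needed.
\end{pa}

\section{Unipotently Supported Class Functions}

\begin{pa}\label{pa:springer}
The set $\mathcal N_\bG$ of pairs $\iota=(\cO_\iota,\sE_\iota)$ is a union of blocks $\mathscr I[\bL,\nu]$, where $\nu=(\cO_0,\sE_0)$ is a cuspidal pair of a Levi subgroup $\bL$. Fix a block and put
\[
W=N_\bG(\bL)/\bL,\qquad K=K(\bL,\cO_0Z^\circ(\bL),\sE_0\boxtimes\Ql).
\]
We use the following facts from \cite[6.5, 9.2, 9.5]{Lu84}.

The group $N_\bG(\bL)$ fixes $\nu$, and it permutes transitively the parabolic subgroups with Levi complement $\bL$. The group $W$ is a Coxeter group. There is an isomorphism $\Theta:\Ql W\to\End K$. Each $\Theta_w$ is induced by an isomorphism $\sE_0\to(\ad\dot w)^*\sE_0$, normalised so that $\Theta_w$ is the identity on $\mathscr H^{-\dim\bY}K$ at the induced class $\Ind_\bL^\bG\cO_0$. We have
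\[
K=\bigoplus_{\iota\in\mathscr I[\bL,\nu]}E_\iota\otimes K_\iota,\qquad K_\iota|_{\bG_{\mathrm{uni}}}=\IC(\overline\cO_\iota,\sE_\iota)[-a_\iota],
\]
where $E_\iota$ runs over the simple $W$-modules and $a_\iota=-\dim\cO_\iota-\dim Z^\circ(\bL)$. The sign character of $W$ corresponds to a pair on the class of $\bG$ containing $\cO_0$. We put $b_\iota=\dim C_\bG(u)-\dim C_\bL(u_0)$ for $u\in\cO_\iota$ and $u_0\in\cO_0$.
\end{pa}

\begin{pa}\label{pa:Y}
Suppose the block is $F$-stable. Choose $(\bL,\nu)$ to be $F$-stable, with $\bL$ a complement in an $F$-stable parabolic subgroup $\bP$. Choose $u_0\in\cO_0^F$, and a Weil structure $\varphi_0$ on $\sE_0$ that has finite order on the stalk at $u_0$. It induces a Weil structure $\varphi$ on $K$.

For $F$-stable $\iota$, the preferred extension \cite[17.2]{CS} gives an operator $\sigma_\iota$ on $E_\iota$ with $\sigma_\iota F(w)=w\sigma_\iota$. It is the identity if $F$ acts trivially on $W$. Define $\varphi_\iota$ by requiring that $\varphi=\sigma_\iota\otimes\varphi_\iota$ on $E_\iota\otimes K_\iota$. The Weil structure induced by $\varphi_\iota$ on $\sE_\iota$ is $q^{b_\iota/2}\psi_\iota$, where $\psi_\iota$ has finite order on rational stalks. The function $Y_\iota$ is the characteristic function of $(\sE_\iota,\psi_\iota)$, extended by zero. For unipotent $u\in G$ we have
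\begin{equation}\label{eq:P}
\chi_{K_\iota,\varphi_\iota}(u)=(-1)^{a_\iota}q^{b_\iota/2}\sum_{\iota'\in\mathscr I[\bL,\nu]^F}P_{\iota',\iota}Y_{\iota'}(u),
\end{equation}
and the $P_{\iota',\iota}$ are given by the algorithm of \cite[24.4]{CS}. We set $P_{\iota',\iota}=0$ for pairs in different blocks.
\end{pa}

\begin{pa}\label{pa:top}
Let $u\in G$ lie in the unipotent class $\cO$, and put $2d=\dim C_\bG(u)-\dim C_\bL(u_0)$. The variety
\[
Z_u=\{x\bP\in\bG/\bP\mid x^{-1}ux\in\cO_0\bU_\bP\}
\]
has dimension at most $d$ \cite[1.2]{Lu84}. It carries a local system $\dot\sE$ whose stalk at $x\bP$ is the stalk of $\sE_0$ at the $\bL$-component of $x^{-1}ux$. By \cite[24.2]{CS} there is an isomorphism of $A_\bG(u)$-modules
\begin{equation}\label{eq:top}
H_c^{2d}(Z_u,\dot\sE)\cong\bigoplus_{\iota\in\mathscr I[\bL,\nu],\ \cO_\iota=\cO}E_\iota\otimes(\sE_\iota)_u,
\end{equation}
and the Frobenius acts on an $F$-stable summand by $q^d\sigma_\iota\otimes\psi_\iota$. The right-hand side is defined through $K$ and $\varphi$, so it does not depend on $\bP$.
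\end{pa}

\section{Comparing Two Bases of the Endomorphism Algebra}

\begin{pa}\label{pa:bonnafe}
Keep the notation of \ref{pa:springer}. Each $w\in W$ has a representative $\dot w\in N_\bG(\bL)\cap C_\bG^\circ(u_0)$ \cite[(5.4)]{Bon1}, and we use only such representatives. The centraliser of a torus in a connected group is connected, so $\bL\cap C^\circ_\bG(u_0)=C^\circ_\bL(u_0)$. Hence
\begin{equation}\label{eq:product}
\bigl(N_\bG(\bL)\cap C_\bG(u_0)\bigr)/C^\circ_\bL(u_0)=A_\bL(u_0)\times W.
\end{equation}
Let $\Theta'_w\in\End K$ be induced by the isomorphism $\sE_0\to(\ad\dot w)^*\sE_0$ that is the identity at $u_0$. Bonnaf\'e shows that $\Theta'_w=\gamma(w)\Theta_w$ for a linear character $\gamma$ of $W$ \cite[6.1, 6.2]{Bon1}.

The simple reflections $r$ of $W$ correspond to the parabolic subgroups that are minimal among those properly containing $\bP$. Let $\bL_r\supset\bL$ be the Levi complement of such a subgroup, so that $N_{\bL_r}(\bL)/\bL=\{1,r\}$. Put $2d_r=\dim C_{\bL_r}(u_0)-\dim C_\bL(u_0)$. This is positive, since $\dot r$ may be taken in $C^\circ_{\bL_r}(u_0)$.
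\end{pa}

\begin{thm}\label{thm:gamma}
We have $\gamma(r)=(-1)^{d_r-1}$ for every simple reflection $r$.
\end{thm}

\begin{proof}
\emph{Reduction to $\bG=\bL_r$.} Write the complex for $\bL_r$ as $K_+\oplus K_-$, according to the eigenvalues of its own operator $\Theta_r$. Then $K=\ind K_+\oplus\ind K_-$. The unipotent support of $\ind K_-$ lies in the closure of the class induced from the $\bL_r$-class of $u_0$. As $d_r>0$, this closure misses $\Ind_\bL^\bG\cO_0$. So the isomorphism $\sE_0\to(\ad\dot r)^*\sE_0$ normalised for $\bL_r$ is also normalised for $\bG$. The isomorphism defining $\Theta'_r$ is the same for both groups. We may therefore assume that $\bG=\bL_r$, and we put $d=d_r$ and $\bS=Z^\circ(\bL)$.

\emph{Choice of $F$.} The character $\gamma$ does not involve $F$, so we may choose $F$ freely. The summand $K_-$ belongs to a pair $\iota$ with $u_0\in\cO_\iota$ and $b_\iota=2d$. Put $n=\rk\sE_0$ and $\hat n=\rk\sE_\iota$. Passing to a power of $F$, we may assume that the data are $F$-stable, that $\bS$ is split, and that $\varphi_0$ and $\psi_\iota$ are the identity at $u_0$. Then
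\begin{equation}\label{eq:val1}
\chi_{K_-}(u_0)=(-1)^{\dim\bS}q^d\hat n.
\end{equation}
By Zsigmondy's theorem we may also assume that $q$ is large and that $q+1$ has a prime divisor $k$ exceeding any prescribed bound.

\emph{A second value.} The reflection $r$ inverts the one-dimensional torus $(\bS\cap[\bG,\bG])^\circ$. Let $t$ be an element of order $k$ in this torus. For large $k$ we have $C^\circ_\bG(t)=\bL$, and $F(t)=t^{-1}={}^{\dot r}t$. Choose $x\in C^\circ_\bG(u_0)$ with $x^{-1}F(x)=\dot r$. Then $t'={}^xt$ lies in $G$ and commutes with $u_0$, and $t'u_0\in\bY$.

The fibre of $\pi$ over $t'u_0$ consists of $x\bL$ and $x\dot r\bL$. Using representatives in $C^\circ_\bG(u_0)$, we identify the stalk of $K$ there with $(\sE_0)_{u_0}\oplus(\sE_0)_{u_0}$. Both $\varphi$ and $\Theta'_r$ interchange the two summands by the identity map. On $K_-$ we have $\Theta'_r=-\gamma(r)$. Hence
\begin{equation}\label{eq:val2}
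\chi_{K_-}(t'u_0)=-(-1)^{\dim\bS}\gamma(r)n.
\end{equation}

\emph{A congruence.} We have $2\chi_{K_-}=\chi_{K,\varphi}-\chi_{K,\Theta_r\varphi}$. By \cite[10.6]{CS}, each term is the characteristic function of a complex induced from an $F$-stable conjugate $\bL'$ of $\bL$. Since $q$ is large, \cite[1.14, 9.2]{Lu90} shows that each term equals $\pm R_{\bL'}^\bG(f)$, where $R_{\bL'}^\bG$ is Lusztig induction and $f$ is the characteristic function of the corresponding cuspidal local system.

The function $f$ is invariant under translation by $Z=Z^\circ(\bL')^F$. It is supported on $Z$ times the rational points of the conjugate of $\cO_0$, and its values are algebraic integers. For an irreducible character $\chi$ of $\bL'^F$, the product $\langle f,\chi\rangle$ is therefore either $0$ or
\[
\sum_v\frac{|Z|}{|C_{\bL'}(v)^F|}\,f(v)\overline{\chi(v)},
\]
where $v$ runs over the $\bL'^F$-classes in that unipotent class. The group $C^\circ_{\bL'}(v)/Z^\circ(\bL')$ is unipotent \cite[2.8]{Lu84}. So the denominators involve only $p$ and the primes dividing $|A_\bL(u_0)|$.

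It follows that, for large $k$, the function $\chi_{K_-}$ is a combination of characters of $G$ with coefficients integral at $k$. As $t'$ has order $k$, its values at $t'u_0$ and $u_0$ are congruent modulo a prime above $k$. Since $q\equiv-1$, equations \eqref{eq:val1} and \eqref{eq:val2} give $(-1)^d\hat n\equiv-\gamma(r)n\pmod k$. Taking $k>n+\hat n$ yields $\gamma(r)=(-1)^{d-1}$.
\end{proof}

\begin{rem}
Consider a spin group with $p\ne2$, and a block whose Levi subgroup has factors $\mathrm{SL}_2$ and $\mathrm{Spin}_m$, where $m=j(j+1)/2$. The class in $\mathrm{Spin}_m$ has Jordan blocks of sizes $\mu_i=2j-1,2j-5,\dots$. The reflections that interchange two factors $\mathrm{SL}_2$ have $d_r=2$, so $\gamma(r)=-1$. The remaining one has $d_r=1+\sum_i\min(2,\mu_i)=j+1$, so $\gamma(r)=(-1)^j$.
\end{rem}

The theorem implies that $\gamma\circ F=\gamma$. We now express $K_\iota$ in the language of \ref{pa:B}. Let $\rho_0$ be the $A_\bL(u_0)$-module $(\sE_0)_{u_0}$.

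\begin{lem}\label{lem:stalk}
We have $K_\iota=B(\sG_\iota\boxtimes\Ql)$, where $\sG_\iota$ is the $N_\bG(\bL)$-equivariant local system on $\cO_0$ whose stalk at $u_0$ is the $(A_\bL(u_0)\times W)$-module $\rho_0\boxtimes(\gamma\otimes E_\iota^*)$. If $\iota$ is $F$-stable, then $\varphi_\iota$ acts on this stalk by $\varphi_0\otimes{}^t\sigma_\iota^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:KB}, the local system belonging to $K$ is pulled back from $\cO_0$, and its stalk at $u_0$ is $\rho_0\otimes\Ql W$. The factor $W$ of \eqref{eq:product} acts by left multiplication. The operator $\Theta'_w$ acts by right multiplication by $w^{-1}$, and $\varphi$ acts by $\varphi_0\otimes F^{-1}$.

For $\theta\in E_\iota^*$ define $h_\theta:E_\iota\to\Ql W$ by
\[
h_\theta(e)=\sum_{x\in W}\gamma(x)\theta(xe)\,x.
\]
Then $h_\theta(we)=\Theta_wh_\theta(e)$, and $\theta\mapsto h_\theta$ is a bijection onto the space of maps with this property. Substitution gives $w\,h_\theta=\gamma(w)h_{w\theta}$ and $F^{-1}\circ h_\theta\circ\sigma_\iota^{-1}=h_{\theta\circ\sigma_\iota^{-1}}$. Since $K_\iota=\Hom_W(E_\iota,K)$, the lemma follows.
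\end{proof}

\section{Restricting Character Sheaves to Mixed Classes}

\assumption{In this section $A$ is a character sheaf on $\bG$ with a Weil structure $\phi_A$, the element $s\in G$ is semisimple, and $\bH=C^\circ_\bG(s)$. For each $F$-stable block of $\bH$ we fix $(\bM,\nu,u_0,\varphi_0)$ as in \ref{pa:Y}.}

\begin{pa}\label{pa:V}
Let $\bM$ be a Levi subgroup of $\bH$ and let $\cO_0$ be a unipotent class of $\bM$. Put $\bL=C_\bG(Z^\circ(\bM))$. Then $\bM=C^\circ_\bL(s)$ and $Z^\circ(\bM)=Z^\circ(\bL)$, so $s$ is isolated in $\bL$. Let $\Sigma$ be the product of $Z^\circ(\bL)$ with the $\bL$-class containing $s\cO_0$. We call $(\bM,\cO_0)$ \emph{relevant} if $(\bL,\Sigma)\in\fX_A$.

By \ref{pa:charformula}, this construction is a bijection from the relevant pairs onto the pairs $(\bL,\Sigma)\in\fX_A$ with $s\in\Sigma_{\mathrm{ss}}$. For a relevant pair, let $\sG^s$ be the inverse image of $\sG_\Sigma$ under the map $\cO_0\to\Sigma$, $v\mapsto sv$. It is cuspidal. Hence $N_\bH(\bM)$ stabilises $\cO_0$. It therefore lies in $N_\bG(\bL,\Sigma)$, and $\sG^s$ is $N_\bH(\bM)$-equivariant.

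Now take an $F$-stable block $[\bM,\nu]$ of $\bH$ and put $W=N_\bH(\bM)/\bM$. If $(\bM,\cO_0)$ is relevant, then by \eqref{eq:product} for $\bH$ the stalk $(\sG_\Sigma)_{su_0}$ is a module for $A_\bM(u_0)\times W$. It is a restriction of the representation in \ref{pa:finite}. We define a $W$-module and an operator on it by
\[
\mathcal V_\nu=\Hom_{A_\bM(u_0)}\bigl(\rho_0,(\sG_\Sigma)_{su_0}\bigr),\qquad\Phi(h)=\phi_A\circ h\circ\varphi_0^{-1}.
\]
If $(\bM,\cO_0)$ is not relevant we put $\mathcal V_\nu=0$. For $\iota\in\mathscr I[\bM,\nu]^F$ we set
\[
m(\iota)=\frac1{|W|}\sum_{w\in W}\gamma(w)\Tr(\sigma_\iota w,E_\iota)\Tr(\Phi w,\mathcal V_\nu),
\]
where $\gamma$ is given by Theorem~\ref{thm:gamma} applied to $\bH$.
\end{pa}

\begin{thm}\label{thm:formula}
For every unipotent $u\in\bH^F$,
\[
\chi_{A,\phi_A}(su)=\sum_{\iota,\iota'\in\mathcal N_\bH^F}m(\iota)(-1)^{a_\iota}q^{b_\iota/2}P_{\iota',\iota}Y_{\iota'}(u).
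\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:average} to $A$, and then apply \eqref{eq:char} to each term. Every $x\in G$ permutes $\fX_A^F$ compatibly with the $\sG_\Sigma$ and their Weil structures. So the sum over $x$ cancels the factor $|G|^{-1}$, and we obtain
\[
\chi_{A,\phi_A}(su)=\sum_{(\bM,\cO_0)}\frac{|\bM^F|}{|\bH^F|}\,\chi_{K(\bM,\,\cO_0Z^\circ(\bM),\,\sG^s\boxtimes\Ql)}(u),
\]
summed over all $F$-stable relevant pairs. Collect these pairs into $\bH$-orbits. By Lemma~\ref{lem:average} for $\bH$, an $F$-stable orbit contributes the value at $u$ of the characteristic function of the perverse sheaf $B(\sG^s\boxtimes\Ql)$ on $\bH$.

The local system $\sG^s$ is determined by its stalk at $u_0$, as a module for $A_\bM(u_0)\times W$. Its restriction to $A_\bM(u_0)$ involves only cuspidal representations. By Lemma~\ref{lem:stalk}, the sheaf $B(\sG^s\boxtimes\Ql)$ is thus a direct sum of sheaves $K_\iota$, and the multiplicity space of $K_\iota$ is
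\[
\Hom_{A_\bM(u_0)\times W}\bigl(\rho_0\boxtimes(\gamma\otimes E_\iota^*),(\sG_\Sigma)_{su_0}\bigr)=(\gamma\otimes E_\iota\otimes\mathcal V_\nu)^W.
\]
Pairs $\iota$ that are not $F$-stable contribute nothing to the trace. For the others, the Frobenius acts on this space by $\sigma_\iota\otimes\Phi$, with trace $m(\iota)$. Hence $\chi_{A,\phi_A}(su)=\sum_\iota m(\iota)\chi_{K_\iota,\varphi_\iota}(u)$, and \eqref{eq:P} completes the proof.
\end{proof}

\begin{rem}
Let $s=1$, and let $A$ be labelled as in \cite{Tay} by a module $E$ for a subgroup of $W$. The calculation of Lemma~\ref{lem:stalk} gives $\mathcal V_\nu=\gamma\otimes\Ind E^*$. The two factors $\gamma$ cancel, and $m(\iota)$ becomes the coset multiplicity of \cite{Tay,DLM}.

For $s\ne1$ there need be no cancellation. Take $\bG=\mathrm{Sp}_4$ with $p$ odd, and $\bL=\mathrm{GL}_1\times\mathrm{SL}_2$. Let $s$ be the involution in $Z^\circ(\bL)$, so that $\bH=\mathrm{SL}_2\times\mathrm{SL}_2$. Then $d_r=2$ in $\bG$ and $d_r=1$ in $\bH$. So the summand of $K$ labelled by the trivial character gives, at $s$, the function labelled by the sign character.
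\end{rem}

\section{Distinguished Parabolic Subgroups in Type $\E_7$}

\assumption{From now on $\bG$ is simply connected of type $\E_7$ and $p\ne2$.}

\begin{pa}\label{pa:L}
The endomorphism $F$ is split. Fix a pinning over $\mathbb F_q$, with torus $\bT$, simple roots $\alpha_i$ in Bourbaki's numbering, and root vectors $e_i$. We abbreviate $\alpha_2+\alpha_4$ to $\alpha_{24}$, and so on. For a root vector $\mathbf b$ we write $\exp(\mathbf b)$ for the corresponding root element.

The regular class of the Levi subgroup with simple roots $\alpha_2,\alpha_5,\alpha_7$ supports a cuspidal local system, and the relative Weyl group has type $\mathsf F_4$ \cite[\S15]{Lu84}. We work with its conjugate $\bL$ under the reflection in $\alpha_4$. The positive roots of $\bL$ are
\[
\beta_1=\alpha_{24},\qquad\beta_2=\alpha_{45},\qquad\beta_3=\alpha_7.
\]
For $c\in(\mathbb K^\times)^3$ put $u_0(c)=\exp(c_1[e_2,e_4])\exp(c_2[e_5,e_4])\exp(c_3e_7)$.

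The element $\varpi_1=\frac12(\beta_1+\beta_2+\beta_3)$ is a weight outside the root lattice. So $\bT$ acts on the double covering $\omega^2=c_1c_2c_3$, multiplying $\omega$ by $\varpi_1$. The cuspidal local system $\sE_0$ restricts on $\{u_0(c)\}$ to the Kummer system of this covering. We normalise $\varphi_0$ so that it acts at a rational point $u_0(c)$ by
\begin{equation}\label{eq:kummer}
\lambda(c_1c_2c_3).
\end{equation}
On the standard Levi subgroup this is the normalisation at $\exp(e_2)\exp(e_5)\exp(e_7)$. Indeed, the standard lift of the reflection fixes $e_7$ and sends $e_2,e_5$ to $\pm[e_2,e_4],\pm[e_5,e_4]$ with the same sign. For the Springer block we use the trivial Weil structure.
\end{pa}

\begin{pa}
Let $J$ be $\{1,4,7\}$ or $\{1,4,6,7\}$, and give a root $\sum n_i\alpha_i$ the degree $\sum_{i\in J}n_i$. The $\beta_i$ have degree $1$. Let $\bQ=\bG_0\bU$ be the parabolic subgroup given by the roots of non-negative degree. Let $\bU_2\leqslant\bU$ be given by the roots of degree at least $2$. The abelian group $V=\bU/\bU_2$ is isomorphic, as a $\bG_0$-module, to the degree $1$ part of the Lie algebra.

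We have $\dim V=\dim\bG_0$, the common value being $17$ for the first $J$ and $13$ for the second. Let $\cO$ be the Richardson class of $\bQ$. It is $\E_7(a_4)$ or $\E_7(a_3)$ respectively. In both cases $|A_\bG(u)|=4$ for $u\in\cO$, in every odd characteristic \cite[Chapter 22]{LSe}, \cite{Spa}.
\end{pa}

\begin{lem}\label{lem:rich}
An element $u\in\bU$ lies in $\cO$ if and only if its image $e\in V$ has finite stabiliser in $\bG_0$. In that case $C_\bG^\circ(u)\leqslant\bU$, and $u\bU_2$ is a single $\bU$-orbit.
\end{lem}

\begin{proof}
By Richardson's theorem \cite[\S5.2]{Car}, the set $\cO\cap\bU$ is one dense $\bQ$-orbit. For $u$ in it, $C^\circ_\bG(u)$ lies in $\bQ$ and has dimension $\dim\bG_0$. Then $e$ has a dense orbit, hence a finite stabiliser, and so $C^\circ_\bG(u)\leqslant\bU$. The $\bU$-orbit of $u$ is closed, lies in $u\bU_2$, and has dimension $\dim\bU-\dim\bG_0=\dim\bU_2$. It therefore equals $u\bU_2$. Thus $\cO\cap\bU$ is the full inverse image of the dense orbit in $V$.
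\end{proof}

\begin{pa}\label{pa:piece}
Let $\bP$ be a parabolic subgroup whose Levi complement containing $\bT$ is $\bL$ or $\bT$. It is $F$-stable, and $\bB=\bG_0\cap\bP$ is a Borel subgroup of $\bG_0$. Let $V'\subset V$ be spanned by the root spaces belonging to $\bP$.

In the case of $\bL$, let $V^\circ\subset V'$ be the open set where the coordinates $c_1,c_2,c_3$ at $\beta_1,\beta_2,\beta_3$ are non-zero. It carries the $\bB$-equivariant Kummer system of $c_1c_2c_3$. In the case of $\bT$, let $V^\circ=V'$ with the constant local system. For $e\in V$ put
\[
\mathcal Z_e=\{g\bB\in\bG_0/\bB\mid g^{-1}e\in V^\circ\}.
\]
Let $\sE_e$ be the local system on $\mathcal Z_e$ whose stalk at $g\bB$ is the stalk at $g^{-1}e$.
\end{pa}

\begin{lem}\label{lem:piece}
Let $u\in\cO\cap\bU^F$ have image $e$, and assume that $\mathcal Z_e$ is finite and non-empty. Then $Z_u\cap\bQ\bP/\bP$ has pure dimension $d$ and maps onto $\mathcal Z_e$, and on it $\dot\sE$ is the inverse image of $\sE_e$. Consequently there is a $C_\bQ(u)$-equivariant injection
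\[
H^0(\mathcal Z_e,\sE_e)\longrightarrow H^{2d}_c(Z_u,\dot\sE)
\]
under which $q^d$ times the Frobenius on the left corresponds to the Frobenius on the right.
\end{lem}

\begin{proof}
The set $\Omega=\bU\cap\cO_0\bU_\bP$ is the inverse image of $V^\circ$ in $\bU\cap\bP$. Let $x\in\bQ$ have image $\bar x\in\bG_0$. Then $x\bP\in Z_u$ if and only if $x^{-1}ux\in\Omega$. In that case $\bar x^{-1}e\in V^\circ$, and its coordinates $c_i$ give the Levi component of $x^{-1}ux$. So $x\bP\mapsto\bar x\bB$ maps to $\mathcal Z_e$, and the local systems correspond. The map is onto by the last assertion of Lemma~\ref{lem:rich}.

The variety $Z_u\cap\bQ\bP/\bP$ is the fibre over $u$ of the $\bQ$-equivariant map $\bQ\times_{\bQ\cap\bP}\Omega\to\bU$. The source is irreducible of dimension $\dim\bU+\dim\bG_0/\bB$, and $u$ lies in the dense orbit. So the fibre has pure dimension $\dim\bG_0/\bB=(\dim\bG_0-7)/2=d$.

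Finally, $H_c^{2d}(Z_u,\dot\sE)$ is a direct sum of lines, one for each $d$-dimensional component on which $\dot\sE$ is generically constant. We send a vector in the stalk at a point of $\mathcal Z_e$ to the sum of the classes it defines on the components above that point.
\end{proof}

\section{Computing the Functions on the Class $\E_7(a_4)$}

\begin{pa}
Let $J=\{1,4,7\}$. The derived group of $\bG_0$ is $\mathrm{SL}_2\times\mathrm{SL}_2\times\mathrm{SL}_3$, the factors belonging to $\alpha_3$, to $\alpha_2$, and to $\alpha_5,\alpha_6$. The following root vectors form a basis of $V$, where $i,j\in\{0,1\}$ and $k\in\{0,1,2\}$:
\begin{gather*}
\mathbf x_i=(\ad e_3)^ie_1,\qquad\mathbf y_{ijk}=(\ad e_3)^i(\ad e_2)^j\mathbf y_k,\\
\mathbf y_0=e_4,\qquad\mathbf y_1=[e_5,e_4],\qquad\mathbf y_2=[e_6,[e_5,e_4]],\\
\mathbf z_0=[e_5,[e_6,e_7]],\qquad\mathbf z_1=-[e_6,e_7],\qquad\mathbf z_2=e_7.
\end{gather*}
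The $\mathbf y_k$ and the $\mathbf z_k$ are dual bases of dual $\mathrm{SL}_3$-modules. We write an element of $V$ as $(x,y,z)$. Here $x\in\mathbb K^2$ and $z\in\mathbb K^3$ are columns, and $y$ is the $2\times2$ matrix $y(f)=(\sum_ky_{ijk}f_k)_{i,j}$ of linear forms in $f\in\mathbb K^3$. The action is
\begin{equation}\label{eq:action}
(g,g',h)\cdot(x,y,z)=\bigl(gx,\ f\mapsto g\,y(h^{-1}f)\,{}^tg',\ hz\bigr).
\end{equation}
The coordinates at the $\beta_i$ are $c_1=y_{010}$, $c_2=y_{001}$ and $c_3=z_2$.

For $a,b\in\mathbb F_q^\times$ we define
\begin{equation}\label{eq:uab}
u(a,b)=\exp(\mathbf x_0)\exp(\mathbf y_{010})\exp(\mathbf y_{001})\exp(\mathbf y_{111})\exp(\mathbf y_{102})\exp(a\mathbf z_0)\exp(b\mathbf z_2).
\end{equation}
The roots involved are $\alpha_1,\alpha_{24},\alpha_{45},\alpha_{2345},\alpha_{3456},\alpha_{567},\alpha_7$. The image $e$ of $u(a,b)$ in $V$ is
\[
x={}^t(1,0),\qquad y(f)=\begin{pmatrix}f_1&f_0\\f_2&f_1\end{pmatrix},\qquad z={}^t(a,0,b).
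\]
\end{pa}

\begin{pa}\label{pa:three}
We use three kinds of parabolic subgroup. Let $\mu$ be a real linear form on the root lattice, put $\mu_i=\mu(\alpha_i)$, and let $\bP$ be given by the roots with $\mu\geqslant0$. If $\mu$ is generic subject to
\[
\mu_2=\mu_5=-\mu_4,\qquad\mu_7=0,
\]
then $\bP$ has Levi complement $\bL$. The values of $\mu$ at the roots of $\mathbf x_i$, $\mathbf y_{ijk}$ and $\mathbf z_k$ are then
\[
\mu_1+i\mu_3,\qquad i\mu_3+j\mu_2+(-\mu_2,0,\mu_6)_k,\qquad(\mu_2+\mu_6,\mu_6,0)_k.
\]
We read off $V'$ in the following cases.
\begin{enumerate}
\item[(I)] If $0<\mu_1<-\mu_3<\min(\mu_2,\mu_6)$, then $V'$ is defined by
\[x_1=y_{000}=y_{100}=y_{110}=y_{101}=0.\]
\item[(II)] If $0<-\mu_1<\mu_3<\mu_2$ and $0<-\mu_6<\mu_3$, then $V'$ is defined by
\[x_0=y_{000}=y_{100}=y_{002}=z_1=0.\]
\item[(III)] Start with $0<-\mu_3<\min(\mu_1,\mu_2,\mu_6)$, and perturb $\mu$ slightly so that $\mu(\beta_1),\mu(\beta_2)>0>\mu(\beta_3)$. Then $\bP$ is a Borel subgroup and $V'$ is defined by
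\[y_{000}=y_{100}=y_{110}=y_{101}=z_2=0.\]
\end{enumerate}

A point of $\bG_0/\bB$ is a tuple $(\xi,\eta,l,\Pi)$. Here $\xi$ and $\eta$ are non-zero rows up to scalars, and $l\subset\Pi\subset\mathbb K^3$ are a line and a plane. In all three cases the base point has $\eta=(1:0)$ and $l=\langle\mathbf z_0\rangle$. In cases (I) and (III) it has $\xi=(0:1)$ and $\Pi=\langle\mathbf z_0,\mathbf z_1\rangle$. In case (II) it has $\xi=(1:0)$ and $\Pi=\langle\mathbf z_0,\mathbf z_2\rangle$. Consider the conditions
\[
\text{(1) }\xi x=0,\quad\text{(2) }\xi y(l)=0,\quad\text{(3) }y(l)\,{}^t\eta=0,\quad\text{(4) }\xi y(\Pi)\,{}^t\eta=0,\quad\text{(5) }z\in\Pi.
\]
The condition $g^{-1}e\in V'$ means (1), (2), (3), (4) in case (I). It means (1), (3), (4), (5) in case (II), and (2), (3), (4), (5) in case (III).
\end{pa}

\begin{pa}\label{pa:solve}
We solve these conditions for our element $e$. The linear form
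\[
\xi y(f)\,{}^t\eta=\xi_0\eta_1f_0+(\xi_0\eta_0+\xi_1\eta_1)f_1+\xi_1\eta_0f_2
\]
is never zero. So (4) determines $\Pi$, and (5) then reads $a\xi_0\eta_1+b\xi_1\eta_0=0$. Condition (3) says that $l$ is spanned by $(\eta_0^2,-\eta_0\eta_1,\eta_1^2)$. Condition (2) says that it is spanned by $(\xi_1^2,-\xi_0\xi_1,\xi_0^2)$. Together they force $\eta=(\xi_1:\xi_0)$. Condition (1) says that $\xi_0=0$. Hence the solutions are as follows.
\begin{enumerate}
\item[(I)] There is one point, with $\xi=(0:1)$ and $\eta=(1:0)$. It is the base point.
\item[(II)] There is one point, with $\xi=(0:1)$ and $\eta=(0:1)$.
\item[(III)] There are two points, with $a\xi_0^2+b\xi_1^2=0$ and $\eta=(\xi_1:\xi_0)$.
\end{enumerate}
Let $\bT_u\leqslant\bT$ be the common kernel of the seven roots occurring in \eqref{eq:uab}. Put $\varpi_2=\frac12(\alpha_{3456}+\alpha_{2345}+\alpha_{567})$, so that $\varpi_2=\varpi_1+\alpha_3+\alpha_5+\alpha_6$.
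\end{pa}

\begin{lem}\label{lem:A}
The element $u=u(a,b)$ lies in the class $\E_7(a_4)$. The group $\bT_u$ maps isomorphically onto $A_\bG(u)$. It is elementary abelian of order $4$, with characters $0,\alpha_3,\varpi_1,\varpi_2$.
\end{lem}

\begin{proof}
The connected stabiliser of $e$ fixes each of the four solutions in \ref{pa:solve}. Among them $\xi$ takes three values and $\eta$ takes four, and the lines $l$ are four distinct points of a smooth conic. So the connected stabiliser acts trivially on the flag variety and lies in $Z(\bG_0)$. That group scales $x,y,z$ by $\alpha_1,\alpha_4,\alpha_7$, so the stabiliser is finite. By Lemma~\ref{lem:rich}, $u\in\cO$ and $C^\circ_\bG(u)$ is unipotent. Hence $\bT_u$ embeds in $A_\bG(u)$.

Modulo the seven roots we have $\alpha_1=\alpha_7=0$, $\alpha_2=\alpha_3=\alpha_4=\alpha_5=\alpha_6$ and $2\alpha_4=0$. They span a subgroup of index $2$ in the root lattice, and this subgroup contains $2\varpi_1$. So $\bT_u$ has the stated characters. As $|A_\bG(u)|=4$, the embedding is onto.
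\end{proof}

All the $u(a,b)$ are conjugate under $\bT$. So the characters of $\bT_u$ label the four pairs $\iota$ on $\E_7(a_4)$ independently of $a$ and $b$.

\begin{thm}\label{thm:E7}
With the normalisations of \ref{pa:L}, the functions $Y_\iota$ on the class $\E_7(a_4)$ are as follows.
\[
\begin{array}{c|c|c}
\text{character of }\bT_u&\text{block}&Y_\iota(u(a,b))\\\hline
0&\text{Springer}&1\\
\alpha_3&\text{Springer}&\lambda(-ab)\\
\varpi_1&\mathscr I[\bL,\nu],\ \dim E_\iota=2&\lambda(b)\\
\varpi_2&\mathscr I[\bL,\nu],\ \dim E_\iota=4&\lambda(a)
\end{array}
\]
The elements $u(a,b)$, with $a$ and $b$ taken modulo squares, represent the four $G$-classes in $\cO^F$. If $q\equiv1\pmod4$, then $u(1,1)$ is split. If $q\equiv3\pmod4$, then $\cO^F$ contains no split element, for any choice of the isomorphisms $\varphi_0$.
\end{thm}

\begin{proof}
The endomorphism $F$ acts trivially on both relative Weyl groups, so $\sigma_\iota=1$. By \eqref{eq:top} and Lemma~\ref{lem:piece}, suppose that $\bT_u$ acts on a line in $H^0(\mathcal Z_e,\sE_e)$ by the character of $\iota$. Then $\iota$ belongs to the block of $\bP$, and the Frobenius acts on that line by $Y_\iota(u)$.

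In case (III), an element $t\in\bT_u$ interchanges the two points exactly when $\alpha_3(t)=-1$. The points are rational exactly when $-ab$ is a square. This gives the first two rows.

In case (I), the solution is the base point, and $y_{010}y_{001}z_2=b\ne0$ there. By \eqref{eq:kummer} the Frobenius acts on the stalk by $\lambda(b)$, and $\bT_u$ acts by $\varpi_1$.

In case (II), let $g=(j,j,h)$, where
\[
j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad h=\begin{pmatrix}0&0&-1\\0&-1&0\\-1&0&0\end{pmatrix}.
\]
These matrices have determinant $1$, so $g\in N_{\bG_0}(\bT)^F$. By \eqref{eq:action}, $ge=(x',y',z')$ with
\[
x'={}^t(0,-1),\qquad y'(f)=\begin{pmatrix}-f_1&f_0\\f_2&-f_1\end{pmatrix},\qquad z'={}^t(-b,0,-a).
\]
This lies in $V'$, and $y'_{010}y'_{001}z'_2=1\cdot(-1)\cdot(-a)=a$. So the unique solution is $g^{-1}\bB$, it lies in $\mathcal Z_e$, and the Frobenius acts on its stalk by $\lambda(a)$. The element $g$ carries the roots $\alpha_{3456},\alpha_{2345},\alpha_{567}$ to $\beta_1,\beta_2,\beta_3$. Hence $\bT_u$ acts by $\varpi_2$. This gives the values in the last two rows.

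By Spaltenstein's tables \cite{Spa}, the two modules $E_\iota$ for $W(\mathsf F_4)$ have dimensions $2$ and $4$. To tell them apart, consider the roots with coefficients $1011110$ and $1123221$. On them $\mu$ takes the values $\mu_1+\mu_3+\mu_6$ and $\mu_1+2\mu_3+2\mu_6$. Take $\mu$ close to $\mu_2=20$, $\mu_3=10$ and $\mu_1=\mu_6\in\{-1,-6,-9\}$. This gives three forms of type (II), with signs $(+,+)$, $(-,+)$ and $(-,-)$ on these roots.

The three parabolic subgroups are distinct, and they are conjugate under $N_\bG(\bL)$, so they are points of the same flag variety. They lie in different $\bQ$-orbits. Indeed, two of them in one orbit would be conjugate under the Weyl group of $\bG_0$, by an element that normalises their common subgroup $\bB$ and is therefore trivial. Each of the three orbits contributes a line of character $\varpi_2$ to \eqref{eq:top}. So this pair has $\dim E_\iota\geqslant3$, and the table is complete.

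The last two rows separate the four elements $u(a,b)$. There are four $G$-classes in $\cO^F$, because $F$ acts trivially on $A_\bG(u)$. Writing $Y_0,Y_{\alpha_3},Y_{\varpi_1},Y_{\varpi_2}$ for the four functions, we therefore have on all of $\cO^F$
\[
Y_{\varpi_1}/Y_{\varpi_2}=\lambda(-1)\,Y_{\alpha_3}/Y_0.
\]
Changing $\varphi_0$ multiplies all functions in a block by one scalar, so this identity does not depend on the normalisations. At a split element all four functions equal $1$. This forces $\lambda(-1)=1$. Conversely, if $\lambda(-1)=1$, then $u(1,1)$ is split.
\end{proof}

\begin{pa}
It remains to assemble the results. The main theorem of \cite{LS} concerns a simply connected almost simple group and a suitable choice of the $\varphi_0$. It states that every $F$-stable unipotent class contains a split element $u$, with the possible exception of one class in type $\E_7$. Let $u_a$ denote the twist of $u$ by $a\in A_\bG(u)$. Then
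\[
Y_\iota(u_a)=\zeta_\iota\Tr(aF,\tilde\rho_\iota),
\]
where $\tilde\rho_\iota$ is a specified extension of the module $(\sE_\iota)_u$, and $\zeta_\iota$ is an explicit root of unity \cite[1.5, 1.7]{LS}. The determination of the $Y_\iota$ for a general reductive group reduces to this case \cite[1.7, 1.11]{LS}.

By Theorem~\ref{thm:E7}, the exceptional class is $\E_7(a_4)$, and that theorem gives the functions on it. So \cite[Conjecture 1.10]{LS} holds for all other classes, and for this class exactly when $q\equiv1\pmod4$. The functions $Y_\iota$, and with them the generalised Green functions, are now determined for every connected reductive group. Applying this to $\bH$, together with Theorem~\ref{thm:gamma}, determines every term of Theorem~\ref{thm:formula}.
\end{pa}

\end{document}
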